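\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\I}{I_{p,v}}
\newcommand{\K}{K_{v,v}}
\newcommand{\Gg}{\Gamma_{p,v,g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Surface quotients of Bourdon's building via covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\I$ be Bourdon's building. Futer and Thomas gave conditions on $(p,v,g)$ under which a closed orientable surface of genus $g$ is, or is not, the quotient of $\I$ by a lattice. We give a short proof of their theorem, using neither complexes of groups nor homology. All the lattices come from one construction, in which copies of the surface are glued together according to congruences and a finite abelian group of symmetries is lifted to the universal cover. We also show that when $v$ is a power of an odd prime, such a lattice exists if and only if $8(g-1)/(p-4)$ is a multiple of $4$.
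\end{abstract}

\maketitle

\section{Introduction}

Fix integers $p\geq 5$ and $v\geq 2$, and let $P$ be the regular right-angled hyperbolic $p$--gon. Bourdon's building $\I$ is the simply connected polygonal complex whose faces are copies of $P$ and whose vertex links are copies of the complete bipartite graph $\K$. This paper concerns the closed surfaces that arise as quotients of $\I$.

Following Futer and Thomas \cite{FT}, we say that \emph{a lattice $\Gg$ exists} if the quotient of $\I$ by some lattice in $\Aut(\I)$ is isometric to a closed orientable surface of genus $g$ tiled by copies of $P$. The number of tiles is then
\[ F=\frac{8(g-1)}{p-4}. \]
Our purpose is to give a simple proof of the main result of \cite{FT}. We state it with the explicit values of $v$ found in \cite[Theorems 6.4 and 6.6]{FT}.

\begin{maintheorem}[Futer--Thomas]
Let $p\geq5$, $v\geq2$, and $g\geq2$ be integers for which $F=\frac{8(g-1)}{p-4}$ is an integer.
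\begin{enumerate}
\item \emph{Existence.} A uniform lattice $\Gg$ exists in each of these cases:
\begin{enumerate}
\item $v$ is even;
\item $F$ is a multiple of $4$;
\item $F$ is composite, and $(b+1)(b^2+1)$ divides $v$ for some integer $b\geq1$.
\end{enumerate}
\item \emph{Non-existence.} If $F$ is odd, no lattice $\Gg$ exists in either of these cases:
\begin{enumerate}
\item $v=q^r$, where $q$ is an odd prime;
\item $v=3q^r$, where $q\equiv 3\pmod 8$ is prime.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

In particular, for composite $F$ there are infinitely many odd $v$ for which $\Gg$ exists (the odd multiples of $15$), and for odd $F$ there are infinitely many odd $v$ for which it does not.

In \cite{FT} the lattices are fundamental groups of complexes of groups. That approach requires the developability theorem for nonpositively curved complexes of groups, a group-theoretic criterion for a local development to have link $\K$, a homological condition on the geodesics of a tessellation, and cut-and-paste constructions, in four cases, of tessellations meeting this condition. Even $v$ is treated by a separate complex of groups. The later work of Lee \cite{Lee}, on buildings whose thickness varies from edge to edge, uses the same framework.

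We obtain all of part (1) from Proposition \ref{p:weights}, which writes down a finite complex $X$ and a finite abelian group acting on $X$ with quotient the given surface. Near each vertex, $X$ is a product of two stars with $v$ legs. Hence $X$ is covered by $\I$ in the ordinary sense, and the lattice is the group of lifts. There is no question of developability or faithfulness to settle. The tessellations that we need are also covering spaces: covers of an iterated double of $P$, and branched covers of a square-tiled torus.

For part (2) we keep the obstruction discovered in \cite{FT}, but express it as a two-coloring of the faces (Proposition \ref{p:character}). This removes the need to analyze a family of Diophantine equations. One further count, which plays no role in the Main Theorem, gives a complete answer for the same values of $v$.

\begin{theorem}\label{t:four}
Let $p$, $g$, and $F$ be as in the Main Theorem, and let $v$ have one of the forms in \textup{(2a)} or \textup{(2b)}. Then a lattice $\Gg$ exists if and only if $4$ divides $F$.
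\end{theorem}

\noindent When $F\equiv2\pmod 4$, non-existence is proved in \cite[Corollary 1.5]{FT} for $v=3$, and the other odd prime powers are left open there. The introduction of the preprint \cite{Lee} asserts that $\Gg$ exists for all $v$ whenever $F$ is even. That assertion is incompatible both with Theorem \ref{t:four} and with the case $v=3$ just cited; we use nothing from \cite{Lee}.

Section \ref{s:background} contains background. Sections \ref{s:weights} and \ref{s:stabilizers} give a sufficient and a necessary condition for existence, from which we deduce the Main Theorem in Section \ref{s:proof}. Theorem \ref{t:four} is proved in Section \ref{s:four}. In Section \ref{s:relationships} we describe the earlier constructions on which ours draw, and comment on surface subgroups.

\section{Background}\label{s:background}

\subsection{Bourdon's building and its lattices}

We rely on two standard facts. The first is that $\I$ is well defined: up to isomorphism, there is exactly one simply connected polygonal complex with faces $P$ and vertex links $\K$ \cite[Proposition 2.2.1]{B97}. Thus $\I$ is the universal cover of every connected complex with these faces and links. (In such a complex we allow a face to be glued to itself.)

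The second is that a subgroup of $\Aut(\I)$ is discrete in the compact-open topology exactly when its cell stabilizers are finite, and is a uniform lattice exactly when, in addition, it acts cocompactly on $\I$. See for example \cite[Section 2.2]{FT}.

\subsection{Tessellations}

A \emph{tessellation} is a closed, connected, orientable surface $Y$ glued edge to edge from copies of $P$, with four corners at each vertex. Its $1$--skeleton is a union of closed geodesics, which cross at the vertices. If there are $N$ faces, then
\[ \chi(Y)=\frac{Np}{4}-\frac{Np}{2}+N=-\frac{N(p-4)}{4}. \]
So $Y$ has genus $g$ if and only if $N=F$.

The following lemma only confirms that a surface quotient has the expected cell structure. We write $\G_\sigma$ for the stabilizer of $\sigma$ in $\G$.

\begin{lemma}\label{l:quotient}
Let $\G$ be a lattice such that $Y=\G\bs\I$ is isometric to a closed orientable hyperbolic surface. Then the stabilizer of each cell fixes that cell pointwise, and the images of the cells form a tessellation of $Y$.
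\end{lemma}

\begin{proof}
For each point $z\in\I$, the quotient by $\G_z$ of the space of directions at $z$ must be a circle of length $2\pi$. At the center of a face the directions already form such a circle, so $\G_z$ acts trivially on the face. At the midpoint of an edge they form $v$ arcs of length $\pi$ joining two poles. If $\G_z$ exchanged the poles, the whole quotient would lie within distance $\pi/2$ of one point; so $\G_z$ acts trivially on the edge. Hence the cell structure descends to $Y$, and the total angle $2\pi$ gives four corners at each vertex.
\end{proof}

\section{Weights and the construction of lattices}\label{s:weights}

Call two positive integers $s$ and $t$ \emph{$v$--compatible} if $s+t$ divides $vs$, or equivalently if $s+t$ divides $vt$.

\begin{definition}
A \emph{$v$--weighting} of a tessellation $Y$ consists of
\begin{enumerate}
\item a partition of the closed geodesics of the $1$--skeleton into families $L_1,\dots,L_n$, each made up of pairwise disjoint simple curves; and
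\item for each $i$, a locally constant function $w_i\colon Y\setminus L_i\to\Z_{>0}$ whose values on the two sides of any curve of $L_i$ are $v$--compatible.
\end{enumerate}
Here and below, $L_i$ also denotes the union of the curves in the family.
\end{definition}

\begin{prop}\label{p:weights}
If a tessellation $Y$ has a $v$--weighting, then $Y\cong\G\bs\I$ for some uniform lattice $\G<\Aut(\I)$.
\end{prop}

\begin{proof}
For $z\in Y$, put
\[
m_i(z)=\begin{cases}
v\,w_i(z) & \text{if } z\notin L_i,\\
s+t & \text{if $z$ lies on a curve of $L_i$ with weights $s,t$ on its two sides.}
\end{cases}
\]
Define
\[
X=(Y\times\Z^n)/\!\sim, \quad\text{where } (z,u)\sim(z,u') \iff u_i\equiv u_i' \pmod{m_i(z)} \text{ for all } i.
\]
Each $m_i$ is constant on every open cell. By compatibility, $m_i(\tau)$ divides $m_i(\sigma)$ whenever $\tau$ lies in the boundary of $\sigma$. Hence $X$ is a finite complex with faces $P$: the cells over $\sigma$ are indexed by $\prod_i\Z/m_i(\sigma)$, and are attached to the cells over $\tau$ by reduction of residues.

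We claim that every vertex $(z,u)$ of $X$ has link $\K$. The two geodesics crossing at $z$ belong to different families, say $L_1$ and $L_2$. Identify a neighborhood of $z$ with $J\times J$, where $J=(-1,1)$, so that $L_1$ becomes $\{0\}\times J$ and $L_2$ becomes $J\times\{0\}$. On this neighborhood $m_1$ depends only on the first coordinate, $m_2$ depends only on the second, and the other $m_i$ are constant. So a neighborhood of $(z,u)$ is a product $T_1\times T_2$, where $T_i$ is the component of $(0,u_i)$ in the quotient of $J\times\Z$ by congruence modulo $m_i$.

Let $s$ and $t$ be the weights on the two sides of $L_i$ at $z$. Then $T_i$ is a star. It has one leg for each residue modulo $vs$, and one for each residue modulo $vt$, that reduces to $u_i$ modulo $s+t$. The number of legs is therefore
\[ \frac{vs}{s+t}+\frac{vt}{s+t}=v. \]
The central vertex of a product of two such stars has link $\K$, as claimed.

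Translations of $\Z^n$ act on $X$ by cellular isometries, with quotient $Y$. Since $Y$ is connected, they permute the components of $X$ transitively. Let $X_0$ be the component containing $Y\times\{0\}$, and let $A$ be the finite group of automorphisms of $X_0$ induced by the translations that preserve it. Then $A\bs X_0=Y$.

The universal cover of $X_0$ is $\I$. Let $\G<\Aut(\I)$ be the group of all lifts of elements of $A$. The deck group $\pi_1(X_0)$ acts freely and cocompactly, and has index $|A|$ in $\G$. Thus $\G$ is a uniform lattice, and $\G\bs\I=A\bs X_0=Y$.
\end{proof}

\section{Stabilizers and a necessary condition}\label{s:stabilizers}

\begin{prop}\label{p:character}
Let $q$ be an odd prime, and suppose that a homomorphism $\theta\colon\Q_{>0}^\times\to\Fq^\times$ satisfies
\begin{equation}\label{e:odd}
\theta(v-a)=-\theta(a)\qquad\text{for all integers } 0<a<v.
\end{equation}
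If a lattice $\G=\Gg$ exists, then $F$ is even.
\end{prop}

\begin{proof}
Give $Y=\G\bs\I$ the tessellation of Lemma \ref{l:quotient}. For a face $C$ of $Y$, let $h(C)$ be the order of the stabilizer of any lift of $C$.

Let $e$ be an edge of $\I$, and let $C$ and $D$ be the faces, possibly equal, on the two sides of its image. The $v$ faces containing $e$ form two $\G_e$--orbits, one for each side, of sizes $a$ and $v-a$ say. The stabilizers of these faces lie in $\G_e$, so
\[ a\,h(C)=|\G_e|=(v-a)\,h(D). \]
By \eqref{e:odd}, $\theta(h(C))=-\theta(h(D))$. As $Y$ is connected, $\theta\circ h$ takes exactly two values, $c$ and $-c$. Color the faces black and white accordingly. Every edge of $Y$ has one black side and one white side, and every face has $p$ sides. Hence there are as many black faces as white ones.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

Throughout this section $F(p-4)=8(g-1)$, so that any tessellation with $F$ faces has genus $g$.

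\subsection{Two families of tessellations}

\begin{lemma}\label{l:double}
If $4$ divides $F$, then some tessellation with $F$ faces has a $v$--weighting for every $v\geq2$.
\end{lemma}

\begin{proof}
Put $n=2$ if $p$ is even and $n=3$ if $p$ is odd. Then $2^n$ divides $F$, since $8$ divides $F(p-4)$. Label the sides of $P$ by $1,\dots,n$ so that consecutive sides have different labels; every label then occurs. Take a copy $P_\varepsilon$ of $P$ for each $\varepsilon\in\{0,1\}^n$. Whenever $\varepsilon$ and $\varepsilon'$ differ in the $i$th coordinate only, glue $P_\varepsilon$ to $P_{\varepsilon'}$ by the identity along all sides labeled $i$.

The result is a closed connected surface, which is oriented by giving $P_\varepsilon$ the sign $(-1)^{\varepsilon_1+\dots+\varepsilon_n}$. Each vertex meets four edges, labeled $i,j,i,j$ in cyclic order for some $i\neq j$. So the edges labeled $i$ form a family $L_i$ of disjoint simple closed geodesics. The function $w_i=(v-1)^{\varepsilon_i}$ is locally constant off $L_i$, and takes the $v$--compatible values $1$ and $v-1$ on the two sides of each curve of $L_i$.

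This surface has negative Euler characteristic, so it has connected covers of every degree. Pull back the tessellation and its weighting to one of degree $F/2^n$.
\end{proof}

\begin{lemma}\label{l:torus}
Suppose that $p=4k$ and $F=xy$. Suppose also that there are cyclic sequences of positive integers, of lengths $x$ and $y$, in which each term is $v$--compatible with the next. Then some tessellation with $F$ faces has a $v$--weighting.
\end{lemma}

\begin{proof}
Tile the torus $\R^2/(x\Z\times y\Z)$ by $F$ unit squares, and remove the center of each square. The punctured torus has fundamental group
\[ \langle\, \alpha,\beta,\gamma_1,\dots,\gamma_F \mid \alpha\beta\alpha^{-1}\beta^{-1}=\gamma_1\cdots\gamma_F \,\rangle, \]
where $\gamma_i$ encircles the $i$th puncture. Let the generators permute $\Z/k$ by
\[ \alpha(j)=j+1-g,\qquad \beta(j)=-j,\qquad \gamma_i(j)=j+1. \]
The two sides of the relation act as the translations by $2-2g$ and by $F$. These agree modulo $k$, because $F(k-1)=2g-2$. So we have a transitive action, and hence a connected $k$--sheeted cover. Fill in its punctures to get a closed orientable surface $Y$.

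Each $\gamma_i$ acts as a $k$--cycle, so over each square lies a single disk with $4k=p$ sides. There is no branching over the $1$--skeleton, so four corners meet at each vertex. Giving each disk the metric of $P$ makes $Y$ a tessellation with $F$ faces.

Let $L_1$ and $L_2$ be the preimages of the vertical and the horizontal circles of the grid. Write the two given sequences on the $x$ columns and the $y$ rows of the torus, and let $w_1$ and $w_2$ be their pullbacks to $Y$. This is a $v$--weighting.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of part \textup{(1)}]
By Proposition \ref{p:weights}, it suffices to find a $v$--weighted tessellation with $F$ faces. If $4$ divides $F$, Lemma \ref{l:double} provides one. Otherwise $4$ divides $p$, since $8$ divides $F(p-4)$, and we apply Lemma \ref{l:torus} as follows.

If $v$ is even, then $1$ is $v$--compatible with itself. Take $x=F$, $y=1$, and all terms equal to $1$.

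If $F$ is composite and $(b+1)(b^2+1)$ divides $v$, take $x,y\geq2$, and use the first $x$ terms and the first $y$ terms of
\[ b^2,\ 1,\ b,\ 1,\ b,\ 1,\ b,\ \dots\ . \]
Any two cyclically consecutive terms have the form $s$ and $sb^d$, in some order, with $d\in\{1,2\}$. Their sum $s(1+b^d)$ divides $vs$, as required.
\end{proof}

\subsection{Non-existence}\label{ss:nonexistence}

\begin{proof}[Proof of part \textup{(2)}]
By Proposition \ref{p:character}, it suffices to find a homomorphism $\theta$ satisfying \eqref{e:odd}. Let $\theta_0\colon\Q^\times_{>0}\to\Fq^\times$ be the homomorphism that deletes all factors of $q$ and then reduces modulo $q$. Suppose that $0<a<v$ and $q^r\nmid a$. Then $a=q^ja'$ with $j<r$ and $q\nmid a'$, and $(v-a)/q^j\equiv-a'\pmod q$. Thus
\begin{equation}\label{e:theta0}
\theta_0(v-a)=-\theta_0(a)\qquad\text{whenever } q^r\nmid a.
\end{equation}
If $v=q^r$, this covers every $a$, and we take $\theta=\theta_0$.

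If $v=3q^r$ with $q\equiv3\pmod8$, take $\theta=\theta_0^{(q-1)/2}$. The exponent is odd, so \eqref{e:theta0} also holds for $\theta$. The only remaining case is $\{a,v-a\}=\{q^r,2q^r\}$. Here $\theta(q^r)=1$, while $\theta(2q^r)=2^{(q-1)/2}=-1$ because $2$ is not a square modulo $q$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Divisibility by four}\label{s:four}

\begin{proof}[Proof of Theorem \ref{t:four}]
If $4$ divides $F$, a lattice exists by the Main Theorem. Conversely, suppose that $\G=\Gg$ exists. Take $\theta$ from Section \ref{ss:nonexistence}, and let $Y$, $h$, $c$, and the coloring of the faces be as in the proof of Proposition \ref{p:character}.

Let $z$ be a vertex of $\I$. The quotient of its link $\K$ by $\G_z$ is a $4$--cycle. Let $O_1,\dots,O_4$ be the orbits of vertices of the link, in cyclic order, and let $C_j$ be the face of $Y$ whose corner lies between $O_j$ and $O_{j+1}$, with indices modulo $4$. The two halves of $\K$ must be $O_1\cup O_3$ and $O_2\cup O_4$. Hence the edges joining $O_j$ to $O_{j+1}$, which form one orbit, number $|O_j||O_{j+1}|$. It follows that $h(C_j)=|\G_z|/(|O_j||O_{j+1}|)$, and so
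\begin{equation}\label{e:cross}
h(C_1)\,h(C_3)=h(C_2)\,h(C_4).
\end{equation}

Write \eqref{e:cross} with the black faces on the left, and multiply over all vertices of $Y$. Each face occurs $p$ times, once for each corner. Taking $p$th roots gives
\[ \prod_{C\text{ black}}h(C)=\prod_{C\text{ white}}h(C). \]
Applying $\theta$, we get $c^{F/2}=(-c)^{F/2}$ in $\Fq^\times$. Therefore $F/2$ is even.
\end{proof}

\section{Relationships with earlier constructions and with surface subgroups}\label{s:relationships}

\subsection{Earlier constructions}

The space $X$ is a variant of the basic construction from the theory of reflection groups. Davis \cite{D09} constructs buildings, together with groups acting on them, by gluing copies of a chamber, passing to the universal cover, and lifting a group action. We follow that pattern, with a closed surface in place of the chamber, and with a number of sheets that varies from face to face. The one-dimensional factors of $X$ are modeled on the groupings of edge-indexed graphs by finite cyclic groups, due to Bass and Kulkarni \cite{BK90}. A different passage from graphs of groups to lattices of right-angled buildings was given by Thomas \cite{T06}.

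The iterated double in Lemma \ref{l:double} is classical; see Davis and Januszkiewicz \cite{DJ91}. So is the use of a commutator, as in Lemma \ref{l:torus}, to realize branching data over a surface of positive genus; see Husemoller \cite{Hu62}. The existence of some tessellation with $F$ faces is due to Edmonds, Ewing, and Kulkarni \cite{EEK}.

Several ideas come from \cite{FT} itself. These include arranging the faces in $x$ columns and $y$ rows, and the pattern of exponents $2,0,1,0,1,\dots$ used for part (1c). Proposition \ref{p:character} recasts the thickness and unimodularity conditions of that paper, together with its count of faces in a bipartite dual graph. The congruence \eqref{e:theta0} and the role of $2$ as a non-residue appear there as well, and \eqref{e:cross} is a form of its parallel transport condition. Futer and Thomas also prove a homological criterion that applies to an arbitrary given tessellation \cite[Theorem 1.4]{FT}. We neither use nor reprove that criterion.

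\subsection{Surface subgroups}

The lattices of \cite{FT} contain the fundamental group of the quotient surface, and the same is true of ours. In the proof of Proposition \ref{p:weights}, the map $z\mapsto(z,0)$ is a section of the projection $X_0\to Y$. Hence $\pi_1(Y)$ embeds in $\pi_1(X_0)$, and so in $\G$. For $p\geq6$, Haglund proved that any two uniform lattices in $\Aut(\I)$ are commensurable up to conjugacy \cite[Theorem 1.1]{H06}. Taking $g=p-3$, so that $F=8$, we conclude as in \cite{FT} that for $p\geq6$ all of these lattices contain surface subgroups.

\begin{thebibliography}{10}

\bibitem{BK90}
Hyman Bass and Ravi Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. \textbf{3} (1990), no.~4, 843--902.

\bibitem{B97}
Marc Bourdon, \emph{Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow}, Geom. Funct. Anal. \textbf{7} (1997), no.~2, 245--268.

\bibitem{D09}
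Michael~W. Davis, \emph{Examples of buildings constructed via covering spaces}, Groups Geom. Dyn. \textbf{3} (2009), 279--298, arXiv:0809.5097.

\bibitem{DJ91}
Michael~W. Davis and Tadeusz Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), no.~2, 417--451.

\bibitem{EEK}
Allan~L. Edmonds, John~H. Ewing, and Ravi~S. Kulkarni, \emph{Regular tessellations of surfaces and $(p,q,2)$-triangle groups}, Ann. of Math. (2) \textbf{116} (1982), no.~1, 113--132.

\bibitem{FT}
David Futer and Anne Thomas, \emph{Surface quotients of hyperbolic buildings}, Int. Math. Res. Not. IMRN (2012), no.~2, 437--477, arXiv:1007.5140.

\bibitem{H06}
Fr\'ed\'eric Haglund, \emph{Commensurability and separability of quasiconvex subgroups}, Algebr. Geom. Topol. \textbf{6} (2006), 949--1024.

\bibitem{Hu62}
Dale~H. Husemoller, \emph{Ramified coverings of Riemann surfaces}, Duke Math. J. \textbf{29} (1962), 167--174.

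\bibitem{Lee}
Donghae Lee, \emph{Surface quotients of right-angled hyperbolic buildings}, preprint (2024), arXiv:2410.10281.

\bibitem{T06}
Anne Thomas, \emph{Lattices acting on right-angled buildings}, Algebr. Geom. Topol. \textbf{6} (2006), 1215--1238.

\end{thebibliography}

\end{document}
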